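\documentclass[letterpaper, 10 pt, conference]{ieeeconf}

\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathcal{C}}

\title{\LARGE \bf Global and Rate-Optimal Boundary Control\\ of the One-Phase Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the setpoint restriction is removed from the stability theorem of Koga, Diagne, Tang and Krstic for the one-phase Stefan problem. Their backstepping controller is shown to stabilize every setpoint $s_r$ in the $H^1$-norm, for every gain $c$, with the sharp exponent $\min\{c,\pi^2\alpha/(4s_r^2)\}$, where $\alpha$ is the diffusivity. No nonnegative heat flux achieves an exponent above $\pi^2\alpha/(4s_r^2)$. If the liquid is only required to stay at or above the melting temperature, we determine the attainable setpoints, prove that the optimal exponent is $\pi^2\alpha/s_r^2$, and attain it by an explicit flux feedback. If an arbitrarily small supercooling is tolerated, a gain-scheduled feedback reaches every setpoint in finite time.
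\end{abstract}

\section{INTRODUCTION}

Melting and freezing are modeled by a heat equation on a domain whose boundary is itself an unknown. Placing this boundary by means of an external heat flux is a basic task in casting, crystal growth and thermal storage.

An enthalpy-based feedback for this task was developed in \cite{petrus}. Koga, Diagne, Tang and Krstic \cite{KDTK} derived a controller by backstepping and proved exponential stability in the $H^1$-norm, provided that the setpoint has more energy than the initial state. The journal version \cite{KDK} keeps this restriction and obtains the exponent $\min\{c,\alpha/(4s_r^2)\}$ for the squared norm. It also treats temperature actuation, using the first moment of the enthalpy. The restriction makes the flux positive and the interface monotone, and the Lyapunov analysis depends on this. Extensions to sampled data \cite{sampled}, actuator dynamics \cite{safe} and trajectory tracking \cite{tracking} also rely on a nonnegative flux. Faster convergence is left as a future direction in \cite{KDTK}.

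A negative flux can supercool the liquid, and then the interface speed can blow up \cite{FP,HV}. The role of the total energy in excluding blow-up goes back to \cite{FP,CRT}. In open loop, series solutions are used for motion planning in \cite{dunbar} and for steering a class of smooth profiles to steady states in \cite{CLT}. Local controllability to positive trajectories is proved in \cite{BFS}. On fixed domains, heat equations have been stabilized by shifting finitely many poles \cite{CT,XXZ}, and in finite time by increasing the gain in stages \cite{CN,xiang}. We borrow both of these ideas.

In this paper, we prove the theorem of \cite{KDTK} for all setpoints and with its sharp rate. The main step is a pointwise inequality between the temperature and the integrated enthalpy, which replaces the monotonicity of the interface. We then determine the best rate that any controller can achieve under each of three constraints: nonnegative flux, no supercooling, and small supercooling. In each case a feedback law attains it.

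Section \ref{model} recalls the model and Section \ref{statement} states the theorems. Section \ref{transform} introduces a target system. Pointwise bounds are derived in Section \ref{constraints}, and the decay rates and their optimality in Section \ref{stability}. Section \ref{finite} treats finite-time stabilization. An example and concluding comments are given in Sections \ref{example} and \ref{conclusion}.

\section{Description of the Physical Process}\label{model}

A liquid of temperature $T(x,t)$ occupies $[0,s(t)]$, next to a solid at the melting temperature $T_m$. With a heat flux $q_c(t)$ as the input, the plant is
\begin{align}
T_t&=\alpha T_{xx},\quad 0<x<s(t),\label{pde}\\
-kT_x(0,t)&=q_c(t),\qquad T(s(t),t)=T_m,\\
\dot s(t)&=-\beta T_x(s(t),t),\label{ode}
\end{align}
where $\alpha,\beta,k>0$. Unless stated otherwise, the initial data satisfy
\begin{equation}\label{data}
s_0>0,\quad T_0\in H^1(0,s_0),\quad T_0\ge T_0(s_0)=T_m .
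\end{equation}
A solution on $[0,\tau]$ has $s\in H^1(0,\tau)$, $s>0$, and $T(s(t)\xi,t)$ in $H^1(0,\tau;L^2(0,1))\cap L^2(0,\tau;H^2(0,1))$. We use the energy and the first moment
\begin{align}
E(t)&=s(t)+\frac{\beta}{\alpha}\int_0^{s(t)}(T-T_m)\,dx,\\
S(t)&=s(t)^2+\frac{2\beta}{\alpha}\int_0^{s(t)}x\,(T-T_m)\,dx .
\end{align}
If $T\ge T_m$, then $s^2\le S\le E^2$.

\begin{remark}
Where $T<T_m$, the plant describes a supercooled liquid without nucleation. This is realistic only for moderate supercooling, so each of our stabilization results includes a lower bound on $T$.
\end{remark}

We recall a standard consequence of the maximum principle and Hopf's lemma \cite{PW}.

\begin{lem}\label{mp}
Let $\psi$ be continuous for $0\le x\le s(t)$, $0\le t\le\tau$. For $t>0$, let $s$ and $\psi$ be smooth, with $\psi_t=\alpha\psi_{xx}$. Suppose that $\psi(\cdot,0)\ge0$ and that on each lateral boundary either $\psi\ge0$, or $\partial_n\psi+h(t)\psi\ge0$ with $h\ge0$, where $\partial_n$ is the outward $x$-derivative. Then $\psi\ge0$.
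\end{lem}

\section{Control Problem Statement}\label{statement}

Given a setpoint $s_r>0$, the objective is to drive
\begin{equation}
N(t)=\big(\|T-T_m\|_{H^1(0,s(t))}^2+(s(t)-s_r)^2\big)^{1/2}
\end{equation}
to zero. For a gain $c>0$ and for $\lambda>0$, define
\begin{equation*}
\lambda_r=\frac{\pi^2\alpha}{4s_r^2},\qquad
r_\lambda(t)=e^{-ct}+\lambda\int_0^te^{-\lambda(t-\tau)-c\tau}d\tau .
\end{equation*}
Up to constant factors, $r_\lambda(t)$ is $e^{-\min\{c,\lambda\}t}$ if $c\ne\lambda$, and $(1+ct)e^{-ct}$ if $c=\lambda$. The first theorem concerns the controller of \cite{KDTK}.

\begin{thm}\label{t1}
For all $c>0$, $s_r>0$ and all data \eqref{data}, the plant \eqref{pde}--\eqref{ode} with the control law
\begin{equation}\label{law1}
q_c(t)=-\frac{ck}{\beta}\big(E(t)-s_r\big)
\end{equation}
has a unique global solution, and
\begin{equation}\label{decay1}
N(t)\le D\,N(0)\,r_{\lambda_r}(t).
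\end{equation}
The constant $D$ depends on the data only through an upper bound for $E(0)$. With $\delta=\frac{\sqrt{c\alpha}}{\beta}(E(0)-s_r)_+$, we have
\begin{gather}
T\ge T_m-\delta,\qquad \dot s\ge-\beta\delta/s_r,\label{b1}\\
\min\{s_0,s_r\}\le s(t)\le\max\{E(0),s_r\}.\label{b2}
\end{gather}
The rate is sharp: if $E(0)<s_r$, then $s_r-s(t)\ge d\,r_{\lambda_r}(t)$ for some $d>0$.
\end{thm}

The restriction of \cite{KDTK,KDK} is $E(0)<s_r$. In that range $D$ is independent of the data, so Theorem \ref{t1} contains their result, and it does not need their Lipschitz and compatibility conditions. Over all data, no controller admits uniform constants (Remark \ref{uniform}).

The second theorem concerns arbitrary inputs.

\begin{thm}\label{t2}
(i) Consider any solution with data \eqref{data} such that $N(0)>0$ and $N(t)\to0$.
\begin{itemize}
\item If $q_c\ge0$, then $s_r\ge E(0)$ and $s_r-s(t)\ge de^{-\lambda_rt}$ for some $d>0$.
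\item If $T\ge T_m$, then $s_r^2\ge S(0)$ and $s_r-s(t)\ge de^{-4\lambda_rt}$ for some $d>0$. If $s_r^2=S(0)$, then $T(0,t)\equiv T_m$.
\end{itemize}
(ii) Conversely, let $s_r^2>S(0)$, $c>0$ and
\begin{equation}\label{eta}
\eta>\max\Big\{\sqrt{c/\alpha},\ \frac{2(E(0)-s_r)}{s_r^2-S(0)}\Big\}.
\end{equation}
Then the plant with the control law
\begin{equation}\label{law2}
q_c=k\eta e^{ct}\Big(\frac{c}{2\beta}\big(s_r^2-S(t)\big)-T(0,t)+T_m\Big)
\end{equation}
has a unique global solution, $q_c$ is bounded, $T\ge T_m$, and
\begin{equation}\label{decay2}
N(t)\le D\,N(0)\,r_{4\lambda_r}(t).
\end{equation}
For given $\eta$, the constant $D$ depends on the data only through upper bounds for $N(0)$ and $1/s_0$.
\end{thm}

Thus \eqref{law1} with $c>\lambda_r$ has the optimal rate among nonnegative inputs, and \eqref{law2} with $c>4\lambda_r$ has the optimal rate among inputs that avoid supercooling. The limits on both the setpoint and the rate disappear once any supercooling is allowed.

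\begin{thm}\label{t3}
Let $c,\varepsilon,s_r>0$. For all data \eqref{data}, the gain-scheduled feedback of Section \ref{schedule} produces a global solution with bounded input such that
\begin{gather*}
N(t)\le D\,N(0)\ \ (t\ge0),\qquad N(t)=0\ \ (t\ge t_f),\\
T\ge T_m-\max\{\varepsilon,\delta\}.
\end{gather*}
Here $D$ and $t_f<\infty$ depend on the data only through an upper bound for $N(0)$. In particular, $T\ge T_m-\varepsilon$ whenever $c\alpha(E(0)-s_r)_+^2\le\beta^2\varepsilon^2$.
\end{thm}

The proofs occupy the next four sections.

\section{Transformation of the Moving Boundary Problem}\label{transform}

\subsection{Scaling and moments}

Measure length in units of $s_r$ and time in units of $s_r^2/\alpha$, and put $u=\beta(T-T_m)/\alpha$ and $q=\beta s_rq_c/(\alpha k)$. The parameters $c,\eta,\varepsilon$ become $cs_r^2/\alpha$, $\eta s_r$, $\beta\varepsilon/\alpha$, and $N$ is replaced by an equivalent norm. Hence, through Section \ref{finite}, we take $\alpha=\beta=k=s_r=1$:
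\begin{equation}\label{plant}
u_t=u_{xx},\ \ -u_x(0)=q,\ \ u(s)=0,\ \ \dot s=-u_x(s).
\end{equation}
Here $u(0)$ and $u(s)$ denote boundary values at time $t$. The norm and inner product of $L^2(0,s)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Since $u(s)=0$, we have $\|u\|_\infty^2\le2\|u\|\|u_x\|\le N^2$.

Let $M_j=\int_0^sx^j(1+u)\,dx$, so that $M_0=E$ and $M_1=S/2$. Integration by parts gives
\begin{equation}\label{mom}
\begin{gathered}
\dot M_0=q,\qquad \dot M_1=u(0),\\
\dot M_{j+2}=(j+1)(j+2)\int_0^sx^ju\,dx\quad(j\ge0).
\end{gathered}
\end{equation}

\subsection{Local solvability}

Each of our feedback laws can be written as
\begin{equation}\label{robin}
-u_x(0)+hu(0)=g,\quad \dot h=ah,\quad \dot g=\Gamma_0+\dot s\,\Gamma_1,
\end{equation}
with $h\ge0$ and a constant $a\ge0$. The $\Gamma_i$ are \emph{regular} functions of $(u(s\,\cdot),s,g,h)\in H^1(0,1)\times(0,\infty)\times\mathbb R^2$. By this we mean that they are real analytic, and Lipschitz on bounded sets on which $1/s$ is bounded.

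\begin{lem}\label{local}
Let $u_0\in H^1(0,s_0)$, of any sign, with $u_0(s_0)=0$, and let $g(0),h(0)$ be given. Then \eqref{plant}, \eqref{robin} has a unique maximal solution on an interval $[0,t^*)$. If $t^*<\infty$, one of $\|u\|_{H^1}$, $s$, $1/s$, $|g|$ is unbounded. For $t>0$, $u$ is smooth up to the boundary and $s$ is analytic.
\end{lem}

\begin{proof}
The function $\hat u=e^{-hx}u$ satisfies $-\hat u_x(0)=g$ and $\hat u_t=\hat u_{xx}+2h\hat u_x+(h^2-ahx)\hat u$. Put
\[
Z=\hat u(s\xi,t)-gs(1-\xi),\quad X=(s,g,h),\quad d\theta=dt/s^2 .
\]
Then $Z_\xi(0)=Z(1)=0$ and $\dot s=e^{hs}(g-Z_\xi(1)/s)$. The system takes the form
\begin{equation}\label{semi}
\begin{aligned}
Z_\theta-Z_{\xi\xi}&=F_0+Z_\xi(1)F_1,\\
X_\theta&=G_0+Z_\xi(1)G_1,
\end{aligned}
\end{equation}
where $F_i$ and $G_i$ are regular functions of $(Z,X)$ with values in $L^2(0,1)$ and $\mathbb R^3$.

For $\tau\le1$, let $\mathbb E$ be the space of functions in $H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2)\cap C([0,\tau];H^1)$ with these boundary conditions, with the sum of the three norms. The energy estimate for the heat equation gives
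\[
\|Z\|_{\mathbb E}\le C\big(\|Z|_{\theta=0}\|_{H^1}+\|Z_\theta-Z_{\xi\xi}\|_{L^2L^2}\big)
\]
uniformly in $\tau$. Also $Z_\xi(1)^2\le2\|Z_\xi\|_{L^2}\|Z_{\xi\xi}\|_{L^2}$, so $\|Z_\xi(1)\|_{L^2(0,\tau)}\le C\tau^{1/4}\|Z\|_{\mathbb E}$. For $Z$ in a ball of $\mathbb E$ and $X$ uniformly close to $X(0)$, the right sides of \eqref{semi} therefore have size and Lipschitz constant $O(\tau^{1/4})$, measured in $L^2$ in time. The contraction principle gives existence, uniqueness and the continuation criterion.

For regularity, let $\mathbb V\subset C^1[0,1]$ be the domain of $(-\partial_\xi^2)^{7/8}$. The right sides of \eqref{semi} are analytic for $Z\in\mathbb V$. A sectorial equation whose nonlinearity is analytic on a fractional power space has local solutions that are analytic in time, in that space, after the initial instant \cite[Sec.~3.4]{henry}. Start such a solution at any time at which $Z\in\mathbb V$, which holds almost everywhere. By uniqueness it coincides with ours. It cannot end earlier, because along our solution the right sides are locally bounded by $C(1+\|Z\|_{\mathbb V})$. Hence $(Z,X)$ is analytic in $\theta>0$, and so in $t>0$. Spatial derivatives of all orders follow from the equation.
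\end{proof}

\subsection{Target system}

Under \eqref{robin}, we use the transformation
\begin{equation}\label{w}
w=u-p\,(s-x),\qquad p=\frac{g}{1+hs}.
\end{equation}
With $F=\partial_t[p\,(s-x)]$, it leads to the target system
\begin{equation}\label{target}
\begin{gathered}
w_t=w_{xx}-F,\qquad \dot s=p-w_x(s),\\
w_x(0)=hw(0),\qquad w(s)=0 .
\end{gathered}
\end{equation}
Let $Q=\|w_x\|^2+hw(0)^2$. Integrating by parts and using $w_t(s)=-\dot sw_x(s)$, we get
\begin{align}
\tfrac12\tfrac{d}{dt}\|w\|^2&=-Q-(F,w),\label{e0}\\
\tfrac12\dot Q&=-\|w_{xx}\|^2+(F,w_{xx})\nonumber\\
&\quad-\tfrac12\dot s\,w_x(s)^2+\tfrac a2hw(0)^2.\label{e1}
\end{align}
The function $w_x$ has a zero in $[0,s]$, since otherwise $w(0)w_x(0)<0$. Hence
\begin{equation}\label{agmon}
w_x(s)^2\le2\|w_x\|\|w_{xx}\|.
\end{equation}

Let $\Lambda(h,s)$ be the infimum of $Q/\|w\|^2$ over $w\in H^1(0,s)$ with $w(s)=0$. It is nonincreasing in $s$, and $\Lambda(0,s)=\pi^2/(4s^2)$. For $h>0$ we have $\Lambda(h,1)=\nu^2$, where $\nu\in(\pi/2,\pi)$ and $\nu/h=\tan(\pi-\nu)\ge\pi-\nu$. Therefore
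\begin{equation}\label{eig}
\Lambda(h,s)\ge\frac{\pi^2h^2}{(1+h)^2}\ge\pi^2-\frac{2\pi^2}{h}\qquad(s\le1).
\end{equation}

\section{Physical Constraints}\label{constraints}

The bounds in this section hold on the maximal interval $[0,t^*)$. By \eqref{mom}, the law \eqref{law1} is equivalent to \eqref{robin} with $h=0$, $\dot g=-cg$ and $g(0)=c(1-E(0))$. As observed in \cite{KDTK}, it follows that
\begin{equation}\label{qexp}
q(t)=c(1-E(t))=c(1-E(0))e^{-ct}.
\end{equation}

\begin{prop}\label{p1}
Under \eqref{law1}, the bounds \eqref{b1} and \eqref{b2} hold. Moreover, with $\bar s=\max\{E(0),1\}$ and $\kappa=\min\{\sqrt c,\pi/(3\bar s)\}$,
\begin{equation}\label{over}
s(t)-1\le2(\bar s-1)e^{-\kappa^2t}.
\end{equation}
\end{prop}

\begin{proof}
In scaled variables $\delta=\sqrt c\,(\bar s-1)$. The function
\[
\psi=u+\delta\big(1-e^{-ct}\sin(\sqrt c\,x)\big)
\]
solves the heat equation and is nonnegative at $t=0$ and at $x=s$. By \eqref{qexp}, $-\psi_x(0)=q+\delta\sqrt c\,e^{-ct}\ge0$. Lemma \ref{mp} gives $\psi\ge0$, so $u(0)\ge-\delta$. Applying the lemma to $u+\delta$ gives $u\ge-\delta$.

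Next, consider the integrated enthalpy
\[
v(x,t)=\int_x^{s(t)}\big(1+u(x',t)\big)\,dx' .
\]
By the Stefan condition, $v_t=-u_x=v_{xx}$. Also $v(0)=E$, $v(s)=0$ and $v_x(s)=-1$. We claim that
\begin{equation}\label{key}
u+\delta v\ge0 .
\end{equation}
The left side solves the heat equation, is nonnegative at $t=0$, and vanishes at $x=s$. At $x=0$ it is at least $\delta(E-1)$, which is nonnegative because $E>1$ whenever $\delta>0$. So \eqref{key} follows from Lemma \ref{mp}. Since equality holds at $x=s$, the $x$-derivative of $u+\delta v$ is nonpositive there. This reads $-\dot s-\delta\le0$, and \eqref{b1} is proved.

Finally, $\phi=v+x$ solves the heat equation with
\[
\phi(0)=E,\qquad\phi_x(s)=0,\qquad\phi(s)=s,
\]
and $s_0\le\phi\le E(0)$ at $t=0$. Since $E(t)$ lies between $E(0)$ and $1$, comparison with constants gives \eqref{b2}. The function
\[
\bar\phi=1+2(\bar s-1)e^{-\kappa^2t}\cos(\kappa(\bar s-x))
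\]
also solves the heat equation, and $\bar\phi_x(s)\ge0$. The cosine is at least $1/2$ on $[0,\bar s]$, so $\bar\phi\ge\phi$ at $t=0$ and at $x=0$. Hence $\phi\le\bar\phi$, which gives \eqref{over} at $x=s$.
\end{proof}

The law \eqref{law2} reads $q=h(f-u(0))$, where $h=\eta e^{ct}$ and $f=c(1-S)/2$. Since $\dot f=-cu(0)$, it is equivalent to \eqref{robin} with $a=c$, $\dot g=c(g-hu(0))=cq$ and $g(0)=\eta f(0)$, and then $g=hf$.

\begin{prop}\label{p2}
Under the hypotheses of Theorem \ref{t2}(ii), we have $u\ge0$, $\dot s\ge0$, $s<1$ and $|g|+|q|\le CN(0)$, where $C$ depends only on $c$ and $\eta$.
\end{prop}

\begin{proof}
By \eqref{mom}, the quantity
\begin{equation}\label{W}
W=1-E+h(1-S)/2
\end{equation}
satisfies $\dot W=-q+hf-hu(0)=0$. It is positive by \eqref{eta}. As long as $S\le1$ we have $g\ge0$. Hence $u\ge0$ by Lemma \ref{mp}, and so $\dot s\ge0$ and $s^2\le S\le E^2$. If $S$ reached $1$, we would have $E\ge1$ and $W\le0$, a contradiction. Thus $S<1$ and $s<1$ throughout.

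Now $f$ is nonincreasing and $f(0)\le c(1-s_0)$. Comparison with a constant gives $u\le\max\{\|u_0\|_\infty,f(0)\}\le CN(0)$. Since $W\le(1+\eta)(1-s_0)$,
\[
0\le g=c(W+E-1)\le c(W+\|u\|_\infty)\le CN(0).
\]
To bound $q$, consider the solution of the heat equation
\[
\bar u=A_0\big(e^{-ct}\cos(\sqrt c\,x)+\sqrt c\,x\big),\qquad A_0>0 .
\]
It satisfies $\bar u\ge A_0e^{-ct}$ and $-\bar u_x(0)+h\bar u(0)=A_0(\eta-\sqrt c)$. With $A_0=CN(0)$ and $C$ large, Lemma \ref{mp} gives $u\le\bar u$. So $0\le hu(0)\le\eta A_0$, which bounds $q=g-hu(0)$.
\end{proof}

\section{Lyapunov Stability}\label{stability}

\subsection{Decay of the target system}

\begin{prop}\label{p3}
Let a solution of \eqref{plant}, \eqref{robin} satisfy, on $[0,t^*)$,
\begin{gather}
s\le R,\quad\dot s\ge-R,\quad\int_0^{t^*}\!(\lambda-\Lambda(h,s))_+\,dt\le R,\label{h1}\\
\frac{|g|+|\dot g|}{1+hs}\le Be^{-ct},\qquad B\le R,\label{h2}
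\end{gather}
for constants $R,\lambda,c>0$ and $B\ge0$. Then
\[
\|u\|_{H^1}\le C\big(\|u_0\|_{H^1}+B\big)\,r_\lambda(t),
\]
where $C$ depends only on $R,\lambda,c,a,h(0)$.
\end{prop}

\begin{proof}
Write $A_0=\|u_0\|_{H^1}+B$ and $r=r_\lambda$. The values of $r$ at times at most $1$ apart are comparable. Differentiating $g(s-x)/(1+hs)$ gives
\begin{equation}\label{F}
|F|\le\frac{s|\dot g|}{1+hs}+|p|(as+|\dot s|)\le CBe^{-ct}(1+|\dot s|).
\end{equation}
Since $|\dot s|\le\dot s+2R$, every interval $J$ of length at most $1$ satisfies
\begin{equation}\label{var}
\int_J|\dot s|\,dt\le3R .
\end{equation}

By \eqref{e0}, $\frac d{dt}\|w\|\le-\Lambda\|w\|+\|F\|$. With \eqref{h1} this gives
\begin{align*}
\|w(\cdot,t)\|&\le e^R\Big(e^{-\lambda t}\|w(\cdot,0)\|+\int_0^te^{-\lambda(t-\tau)}\|F\|\,d\tau\Big)\\
&\le CA_0r(t).
\end{align*}
For $t\le1$ the last step is immediate from \eqref{F} and \eqref{var}. For $t>1$, apply them on subintervals of length between $1/2$ and $1$, on which the exponentials vary by a bounded factor. Integrating \eqref{e0} now yields
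\begin{equation}\label{avg}
\int_{t-1}^tQ\,d\tau\le CA_0^2r(t)^2\qquad(t\ge1).
\end{equation}

From \eqref{F}, $\dot s=p-w_x(s)$ and $|p|\le B\le R$, we also have $\|F\|\le CBe^{-ct}+C|w_x(s)|$. Inserting this and $-\dot s\le R$ in \eqref{e1}, and then using \eqref{agmon}, we obtain
\begin{align*}
\dot Q&\le-\|w_{xx}\|^2+Cw_x(s)^2+aQ+CB^2e^{-2ct}\\
&\le CQ+CB^2e^{-2ct}.
\end{align*}
For $t\le1$, Gronwall's inequality gives $Q(t)\le CA_0^2$. For $t\ge1$, it gives $Q(t)\le C(Q(\tau)+B^2e^{-2ct})$ for all $\tau\in[t-1,t]$. Averaging in $\tau$ and using \eqref{avg}, we get $Q(t)\le CA_0^2r(t)^2$. Finally, $\|u\|_{H^1}\le\|w\|_{H^1}+C|p|$.
\end{proof}

\subsection{Decay of the closed-loop systems}

For the law \eqref{law1}, take $h=a=0$, $\lambda=\pi^2/4$ and $B=c(1+c)|E(0)-1|\le CN(0)$. We have $(\lambda-\Lambda(0,s))_+\le2\lambda(s-1)_+$. Proposition \ref{p1} and \eqref{qexp} therefore give \eqref{h1} and \eqref{h2}, with $R$ depending only on $c$ and an upper bound for $E(0)$. Proposition \ref{p3} and the inequality
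\[
|s-1|\le|E-1|+\sqrt{\bar s}\,\|u\|
\]
give \eqref{decay1} on $[0,t^*)$. By \eqref{b2} and Lemma \ref{local}, $t^*=\infty$. This proves Theorem \ref{t1} except for its last sentence.

For the law \eqref{law2}, take $\lambda=\pi^2$. Proposition \ref{p2} and \eqref{eig} give \eqref{h1}, because $1/h$ is integrable. Since $1+hs\ge\eta s_0e^{ct}$, \eqref{h2} holds with $B=CN(0)/s_0$. Proposition \ref{p3} and the inequality
\[
1-s\le1-s^2\le\frac{2g}{ch}+2\|u\|
\]
give \eqref{decay2}, and again $t^*=\infty$. This proves Theorem \ref{t2}(ii).

\begin{remark}\label{static}
A time-invariant law comes arbitrarily close to the exponent $\pi^2$. Let $S(0)<1$, let $\eta$ satisfy \eqref{eta}, and take $q=c(1-E)+\eta(f-u(0))$. With $h\equiv\eta$ in \eqref{W}, we have $g=cW$ and $\dot W=-cW$, so $W>0$. Hence $u\ge0$ and $0<1-s\le W+(1+\eta)\|u\|$. Proposition \ref{p3} and \eqref{eig} give $N(t)\le DN(0)r_\lambda(t)$ with $\lambda=\pi^2\eta^2/(1+\eta)^2$.
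\end{remark}

\subsection{Optimality of the rates}

We prove Theorem \ref{t2}(i). Put $j=0$ in the case $q\ge0$, and $j=1$ in the case $u\ge0$. If $q\ge0$, then $u_-=\max\{-u,0\}$ satisfies
\[
\tfrac12\tfrac d{dt}\|u_-\|^2=-\|\partial_xu_-\|^2-qu_-(0)\le0 .
\]
So in both cases $u\ge0$, $\dot s\ge0$ and $s_0\le s\le1$. By \eqref{mom}, $M_j$ is nondecreasing, and its limit is $1/(j+1)$. This proves the statements on the setpoint, including the equality case.

Let $\omega=(j+1)^2\pi^2/4$ and $z=\int_0^su\varphi_j\,dx$, where
\[
\varphi_0=\cos\frac{\pi x}{2s},\qquad\varphi_1=\frac s\pi\sin\frac{\pi x}s .
\]
On $[0,s]$ we have $0\le\varphi_j\le x^j$ and $\partial_s\varphi_j\ge0$. For $j=1$ the latter is the inequality $\sin\theta\ge\theta\cos\theta$ on $[0,\pi]$. Integration by parts gives
\begin{equation}\label{z}
\dot z\ge\dot M_j-\omega z/s^2 .
\end{equation}
Set $Y=z+\frac1{j+1}-M_j\ge z\ge0$. Then $\dot Y\ge-\omega Y/s^2$. If $Y(0)$ were zero, we would have $u_0=0$ and $s_0=1$. Hence $Y>0$ for all $t$. With $I=\int_0^sx^ju\,dx$, the identity
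\[
\frac{1-s^{j+1}}{j+1}=Y+\int_0^s(x^j-\varphi_j)u\,dx
\]
shows that
\begin{equation}\label{Y}
Y\le1-s\le2(Y+I).
\end{equation}
Thus $s^{-2}\le1+CY+CI$ with $C=C(s_0)$, and
\[
\frac d{dt}\log\frac Y{1+CY}=\frac{\dot Y}{Y(1+CY)}\ge-\omega-\omega CI .
\]
Since $M_{j+2}$ is bounded, \eqref{mom} gives $\int_0^\infty I\,dt<\infty$. Therefore $1-s\ge Y\ge de^{-\omega t}$, which completes the proof of Theorem \ref{t2}.

For the law \eqref{law1} with $E(0)<1$, take $j=0$. By \eqref{decay1}, $s^{-2}-1$ is integrable. So \eqref{z} and \eqref{qexp} give $z(t)\ge d\int_0^te^{-\omega(t-\tau)-c\tau}d\tau$. By \eqref{Y}, $1-s\ge z+(1-E(0))e^{-ct}$. This completes the proof of Theorem \ref{t1}.

\begin{remark}\label{uniform}
No choice of inputs gives $N(t)\le DN(0)e^{-bt}$ with $D,b>0$ independent of the data. Indeed, for $u_0=0$ and large $s_0$, the equation for $M_2$ in \eqref{mom} would give
\[
\frac{s_0^3-1}3\le2\int_0^\infty\sqrt s\,N\,dt=O(s_0^{3/2}).
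\]
\end{remark}

\section{Finite-Time Stabilization}\label{finite}

\subsection{A local controller with prescribed rate}

Let $\mu_0=0$ and $\mu_j=(j-\frac12)\pi$ for $j\ge1$. Given $\lambda\ge2$, let $n$ be the least integer with $\mu_{n+1}^2\ge8\lambda$. Define $y\in\mathbb R^{n+1}$ by
\[
y_0=E-1,\qquad y_j=\int_0^su\cos\frac{\mu_jx}s\,dx\quad(1\le j\le n),
\]
and consider the feedback
\begin{equation}\label{law3}
q=-\sum_{j=0}^nK_jy_j,\qquad
K_j=\frac{(2\lambda-\mu_j^2)^{n+1}}{\prod_{i\ne j}(\mu_i^2-\mu_j^2)},
\end{equation}
where $i$ ranges over $0,\dots,n$.

\begin{prop}\label{p4}
There is an absolute constant $C_0$ with the following property. Let $\ell=C_0\lambda^{2/3}$, and let the data, of any sign, satisfy $N(0)\le e^{-\ell}$. Then the solution under \eqref{law3} is global, and
\begin{gather*}
N(t)\le e^{\ell-\lambda t}N(0),\qquad|q(t)|\le e^\ell N(t),\\
\int_0^\infty\|u_{xx}\|^2dt\le e^{2\ell}N(0)^2 .
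\end{gather*}
\end{prop}

\begin{proof}
We write $\CC$ for constants of the form $\exp(C\lambda^{2/3})$, with $C$ absolute and varying from line to line. Since $n\le2\sqrt\lambda$, we have $(C\lambda)^{n+1}\le\CC$. In particular $|K_j|\le(6\lambda)^{n+1}\le\CC$.

We have $\dot y_0=q$ and, for $j\ge1$,
\begin{equation}\label{ydot}
\dot y_j=q-\frac{\mu_j^2}{s^2}y_j+\dot s\int_0^s\frac{\mu_jx}{s^2}\,u\sin\frac{\mu_jx}s\,dx .
\end{equation}
So \eqref{law3} is of the form \eqref{robin} with $h=0$, and $p=q$ in \eqref{w}.

\emph{Step 1: the linear part.} Let $\mathbf 1=(1,\dots,1)^\top$ and
\[
A=-\mathrm{diag}(\mu_j^2)-\mathbf 1K^\top,\qquad\Theta=\mathrm{diag}(\zeta+\mu_j^2).
\]
Then
\[
\det(\zeta-A)=(1+K^\top\Theta^{-1}\mathbf 1)\det\Theta=(\zeta+2\lambda)^{n+1},
\]
because by \eqref{law3} the two monic polynomials agree at the $n+1$ points $-\mu_j^2$. The Sherman--Morrison formula gives
\[
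(\zeta-A)^{-1}=\Theta^{-1}-\frac{\det\Theta}{(\zeta+2\lambda)^{n+1}}\,\Theta^{-1}\mathbf 1K^\top\Theta^{-1}.
\]
On the circle $|\zeta+2\lambda|=7\lambda$ we have $\lambda\le|\zeta+\mu_j^2|\le13\lambda$, so this resolvent is bounded by $\CC$. By Cauchy's formula, $|(A+2\lambda)^i|\le\CC$ for $i\le n$. The higher powers vanish. Hence $|e^{(A+\lambda)t}|\le\CC e^{t-\lambda t}\le\CC e^{-t}$. Also $|e^{(A+\lambda)t}y|\ge e^{-\CC t}|y|$. The matrix
\[
P=\int_0^\infty e^{(A+\lambda)^\top t}e^{(A+\lambda)t}\,dt
\]
therefore has its eigenvalues in $[\CC^{-1},\CC]$, and
\begin{equation}\label{P}
2y^\top PAy=-2\lambda\,y^\top Py-|y|^2 .
\end{equation}

\emph{Step 2: the remaining terms.} Suppose that $N\le1/2$, and put $\Psi=\|w_{xx}\|+|y|$. From \eqref{w}, $|s-1|\le|y_0|+2\|u\|$ and Poincar\'e's inequality,
\[
\CC^{-1}N\le\|w_x\|+|y|\le\CC N,\qquad N+|\dot s|\le\CC\Psi .
\]
By \eqref{ydot}, $|\dot y-Ay|\le\CC N\Psi$. Hence $F=\dot q(s-x)+q\dot s$ satisfies $\|F\|\le\CC|y|+\CC N\Psi$. By \eqref{agmon}, $|\dot s|w_x(s)^2\le\CC N\Psi^2$.

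Expand $w$ in the functions $\cos(\mu_jx/s)$, $j\ge1$. The first $n$ coefficients are bounded by $\CC|y|$, and $\mu_{n+1}^2/s^2\ge2\lambda$. So
\[
\|w_{xx}\|^2\ge2\lambda\|w_x\|^2-\CC|y|^2 .
\]
With these bounds, \eqref{e1} gives, for a fixed constant $\CC_1$ of the same form,
\[
\tfrac d{dt}\|w_x\|^2\le-2\lambda\|w_x\|^2-\tfrac12\|w_{xx}\|^2+\CC_1|y|^2+\CC N\Psi^2 .
\]

\emph{Step 3: the Lyapunov functional.} Let
\[
V=\|w_x\|^2+(\CC_1+1)\,y^\top Py .
\]
By Step 2 and \eqref{P}, there is $\CC_2\ge1$ of the same form such that, while $N\le1/2$,
\begin{gather*}
\CC_2^{-1}N^2\le V\le\CC_2N^2,\qquad|q|\le\CC_2N,\\
\dot V\le-2\lambda V-\big(\tfrac14-\CC_2N\big)\Psi^2 .
\end{gather*}
As long as $N\le1/(8\CC_2)$, it follows that $N(t)\le\CC_2e^{-\lambda t}N(0)$ and $\int\Psi^2dt\le8\CC_2N(0)^2$. Choose $C_0$ so that $e^\ell\ge16\CC_2^2$. Then $N$ never reaches $1/(8\CC_2)$, and the solution is global by Lemma \ref{local}. Since $u_{xx}=w_{xx}$, all three estimates follow.
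\end{proof}

\subsection{Gain scheduling}\label{schedule}

For $i\ge0$, put $\lambda_i=8^i\lambda_0$ and $\ell_i=C_0\lambda_i^{2/3}=4^i\ell_0$, where $\lambda_0\ge2$ is so large that $e^{-2\ell_0}\le\varepsilon$. The controller of Theorem \ref{t3} is as follows.
\begin{itemize}
\item Apply \eqref{law1} until the first time $t_0\ge0$ at which $N\le e^{-3\ell_0}$.
\item Apply \eqref{law3} with $\lambda=\lambda_i$ on $[t_i,t_{i+1})$, where $t_{i+1}=t_i+10\ell_i/\lambda_i$.
\item From $t_\infty=\lim t_i=t_0+20\ell_0/\lambda_0$ on, apply \eqref{law1} again.
\end{itemize}

By Theorem \ref{t1}, $t_0$ is bounded in terms of an upper bound for $N(0)$. On $[0,t_0]$ we have $N\le DN(0)$ and $u\ge-\delta$.

Let $\gamma=e^{3\ell_0}N(t_0)\le1$, and suppose that $N(t_i)\le\gamma e^{-3\ell_i}$, as is true for $i=0$. Proposition \ref{p4} gives, on $[t_i,t_{i+1})$,
\[
N\le\gamma e^{-2\ell_i},\quad|q|\le e^{-\ell_i},\quad\int_{t_i}^{t_{i+1}}\!\|u_{xx}\|^2dt\le e^{-4\ell_i}.
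\]
It also gives $N(t_{i+1})\le\gamma e^{-12\ell_i}=\gamma e^{-3\ell_{i+1}}$, so these bounds hold for all $i$. Thus $N$ and $q$ tend to zero as $t\uparrow t_\infty$. Both $u_{xx}$ and $\dot s=q-\int_0^su_{xx}dx$ are square integrable up to $t_\infty$, so the continuation by $u=0$, $s=1$ is a solution. After $t_0$ we have $N\le e^{\ell_0}N(t_0)$ and $|u|\le N\le\varepsilon$. This completes the proof of Theorem \ref{t3}.

\begin{remark}\label{once}
If \eqref{law3} with $\lambda=\lambda_0$ is kept for all $t\ge t_0$, the gains are bounded and $N(t)\le DN(0)e^{-\lambda_0t}$ for all data \eqref{data}, with $D$ bounded for bounded $N(0)$. A single switch therefore gives any prescribed exponential rate.
\end{remark}

\subsection{The settling time}

If $u\ge-\varepsilon$, then \eqref{mom} forces $t_f\ge(S(0)-1)/(2\varepsilon)$. Without a temperature constraint there is no minimal time, at least in open loop. We show this by the series method of \cite{dunbar,CLT}. The only addition is that analyticity of the interface, classical since \cite{friedman} and given here by Lemma \ref{local}, makes the method apply to all $H^1$ data.

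\begin{prop}
For every $t_f>0$ and every $u_0\in H^1(0,s_0)$ of any sign with $u_0(s_0)=0$, there is a solution of \eqref{plant} with smooth flux and $N(t_f)=0$.
\end{prop}

\begin{proof}
Let $(u,s)$ be the solution with $q=0$ on some $[0,3\tau]\subset[0,t_f]$. Take a cutoff $0\le\chi\le1$ of Gevrey order $3/2$, with $\chi=1$ on $[0,\tau]$ and $\chi=0$ on $[2\tau,\infty)$. Then $\sigma=1+\chi\,(s-1)$ is positive, and of Gevrey order $3/2$ for $t>0$. Consider Stefan's series
\[
\tilde u(x,t)=\sum_{j\ge1}\frac1{(2j)!}\,\partial_t^j\big(\sigma(t)-x\big)^{2j}.
\]
On compact subsets of $\mathbb R\times(0,\infty)$, Leibniz's rule gives
\[
|\partial_t^l(\sigma-x)^m|\le\tbinom{l+m-1}{l}C^{l+m}\,l!^{3/2}\le(2C)^{l+m}\,l!^{3/2}.
\]
Since $(2j)!\ge j!^2$, the series converges there with all its derivatives. Termwise differentiation gives $\tilde u_t=\tilde u_{xx}$, $\tilde u(\sigma)=0$ and $\tilde u_x(\sigma)=-\dot\sigma$.

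For $0<t<\tau$, the function $u-\tilde u$ and its $x$-derivative vanish on the interface. Its extension by zero to $x>s(t)$ solves the heat equation in distributions. It is therefore analytic in $x$, and so it vanishes. Hence $(\tilde u,\sigma)$ has the given initial data, and it equals $(0,1)$ for $t\ge2\tau$.
\end{proof}

\section{Numerical Example}\label{example}

We evaluate the formulas for the zinc strip of \cite{KDTK}. There $\alpha=4.53\cdot10^{-5}\,$m$^2$/s, $\beta/\alpha=3.48\cdot10^{-3}\,$K$^{-1}$, $s_r=0.35\,$m, $c=0.01\,$s$^{-1}$, and $T_0-T_m=H(s_0-x)$ with $H=10^4\,$K/m.

The estimate of \cite{KDK} gives the exponent $4.6\cdot10^{-5}\,$s$^{-1}$ for $N$. The sharp exponent of the same controller is $\lambda_r=9.1\cdot10^{-4}\,$s$^{-1}$, which is larger by the factor $2\pi^2$. The law \eqref{law2} has the exponent $3.7\cdot10^{-3}\,$s$^{-1}$.

\begin{center}
\begin{tabular}{|c|c|c|}
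\hline
$s_0$ [m]&$E(0)$ [m]&$\sqrt{S(0)}$ [m]\\ \hline
0.01&0.012&0.011\\
0.15&0.541&0.248\\
0.25&1.337&0.494\\ \hline
\end{tabular}
\end{center}

Only the first row satisfies the restriction of \cite{KDTK}, while Theorems \ref{t1} and \ref{t3} cover all three. In the second row no nonnegative flux reaches the setpoint, but \eqref{law2} converges to it with $T\ge T_m$. In the third row, which is simulated in \cite{KDTK}, every input that converges to the setpoint must supercool the liquid.

\section{Conclusions and Future Works}\label{conclusion}

The backstepping controller of \cite{KDTK} stabilizes every setpoint, and for $c>\lambda_r$ no nonnegative flux has a better rate. If cooling is allowed but supercooling is not, the threshold for the setpoint drops from $E(0)$ to $\sqrt{S(0)}$ and the optimal exponent is multiplied by four. With any positive tolerance for supercooling, every setpoint is reached by feedback in finite time.

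The laws in Theorems \ref{t2} and \ref{t3} have bounded inputs but unbounded gains, and we have not studied their sensitivity to noise. Remarks \ref{static} and \ref{once} give versions with bounded gains. Output feedback and the minimal settling time under $T\ge T_m-\varepsilon$ are left for future work.

\end{document}
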